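\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Continuity and strict positivity: a short proof]
{A short proof of the continuity and strict positivity of the multi-layer stochastic heat equation}
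\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Lun and Warren that the partition functions of non-intersecting continuum directed polymers are jointly continuous and everywhere strictly positive.
  We realise the paths as the eigenvalues of a Hermitian Brownian bridge.
  Two elementary Gaussian bounds show that the normalised partition function remains continuous as the time interval shrinks to a point, and strict positivity follows from this by compactness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

O'Connell and Warren \cite{OW} defined the multi-layer extension of the stochastic heat equation as the sequence of random fields
\begin{equation}\label{eq:Zn}
  Z_n(t,x,y) = p_t(x-y)^n\bigg(1+\sum_{k=1}^\infty\int_{\Delta_k(0,t)}\int_{\R^k} R_k(\br,\z;t,x\1,y\1)\,W^{\otimes k}(\rd\br,\rd\z)\bigg),
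\end{equation}
with $n\geq1$, $t>0$ and $x,y\in\R$.
Here $W$ is space-time white noise, $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, $\Delta_k(s,t)=\{s<r_1<\dots<r_k<t\}$ and $\1=(1,\dots,1)\in\R^n$.
The kernel $R_k(\cdot\,;t,\x,\y)$ is the $k$-point correlation function of $n$ non-intersecting Brownian bridges running from $\x$ to $\y$ in time $t$, see Section \ref{sec:bridges}.
The first layer $Z_1$ is the fundamental solution of $\partial_tu=\frac12\partial_y^2u+u\dot W$, and $Z_n$ is the partition function of $n$ continuum directed polymers which are forbidden to meet.

Our purpose is to give a short proof of the following theorem of Lun and Warren \cite[Theorem 1.1]{LW}.

\begin{theorem}\label{thm:Z}
  For every $n\geq1$ there is a version of $Z_n$ which, with probability one, is continuous and strictly positive on the whole of $(0,\infty)\times\R\times\R$.
\end{theorem}

In particular the free energies $h_n(t,x)=\log\big(Z_n(t,0,x)/Z_{n-1}(t,0,x)\big)$, where $Z_0=1$, are finite and continuous in $(t,x)$.
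At a fixed time this also follows from Nica's identification \cite{Ni} of these curves, up to normalisation, with the KPZ line ensemble of Corwin and Hammond \cite{CH}.

The same proof covers arbitrary end points.
Let $\Delta(\x)=\prod_{i<j}(x_i-x_j)$ and
\[
  q_t(\x,\y)=\frac{\det[p_t(x_i-y_j)]_{i,j=1}^n}{\Delta(\x)\Delta(\y)},\qquad Q_t(\x,\y)=q_t(\x,\y)\Delta(\y)^2.
\]
By \eqref{eq:HCIZ} below, $q_t$ extends continuously to $\R^n\times\R^n$ and $0<q_t\leq Ct^{-n^2/2}$.
For $\x,\y$ in the Weyl chamber $W_n=\{x_1\geq\dots\geq x_n\}$ put
\begin{equation}\label{eq:Mn}
  M_n(t,\x,\y)=q_t(\x,\y)\bigg(1+\sum_{k=1}^\infty\int_{\Delta_k(0,t)}\int_{\R^k}R_k(\br,\z;t,\x,\y)\,W^{\otimes k}(\rd\br,\rd\z)\bigg),
\end{equation}
and extend $R_k$ and $M_n$ to $\x,\y\in\R^n$ by permutation symmetry.

\begin{theorem}\label{thm:M}
  There is a version of $M_n$ which, with probability one, is strictly positive on $(0,\infty)\times\R^n\times\R^n$ and locally H\"older continuous there, with any index below $1/4$ in time and below $1/2$ in space.
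  For $p\geq2$, and with $C$ depending only on $n$,
  \begin{equation}\label{eq:Mmoment}
    \|M_n(t,\x,\y)\|_p\leq 2e^{Cp^2t}q_t(\x,\y).
  \end{equation}
\end{theorem}

Lun and Warren reach their theorem through the evolution equation
\begin{equation}\label{eq:mild}
  v(t,\y)=J(t,\y)+\frac1{(n-1)!}\int_0^t\int_{\R^n}Q_{t-s}(\y,\y')\,v(s,\y')\,\rd y_2'\cdots\rd y_n'\,W(\rd s,\rd y_1').
\end{equation}
We do not need this equation for Theorems \ref{thm:Z} and \ref{thm:M}.
For completeness we deduce from them the remaining results of \cite[Theorems 1.3 and 1.4]{LW}.

\begin{theorem}\label{thm:g}
  \textup{(a)} For each $\x$, the field $M_n(\cdot,\x,\cdot)$ solves \eqref{eq:mild} with $J(t,\y)=q_t(\x,\y)$.

  \textup{(b)} Let $g$ be a jointly measurable, permutation symmetric random field on $\R^n$, independent of $W$, with $K_p:=\sup_\x\|g(\x)\|_p<\infty$ for all $p\geq2$. Then
  \begin{equation}\label{eq:Mg}
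    M_n^g(t,\y)=\int_{W_n}g(\x)M_n(t,\x,\y)\Delta(\x)^2\,\rd\x
  \end{equation}
  solves \eqref{eq:mild} with $J(t,\y)=\int_{W_n}g(\x)Q_t(\y,\x)\,\rd\x$, and $\|M_n^g(t,\y)\|_p\leq2K_pe^{Cp^2t}$.
  Up to versions it is the only solution whose second moments are bounded on $(0,T]\times\R^n$ for every $T$.
  It has a version which is locally H\"older continuous on $(0,\infty)\times\R^n$, with the indices above.
  If almost surely $g\geq0$ and $\{g>0\}$ has positive Lebesgue measure, then this version is almost surely strictly positive everywhere.
\end{theorem}

The last hypothesis holds if $g\geq0$ is continuous and positive at some point, which is the case treated in \cite[Section 6]{LW}.

The proof of continuity in \cite{LW} uses exponential moments of intersection local times of Dyson Brownian motions, a double contour integral for the one-point function of $Q_t$, bounds on the derivatives of $Q_t$, and a Picard iteration.
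We work instead with a Brownian bridge in the space of Hermitian matrices, from $A$ at time $s$ to $B$ at time $t$, and with the normalised partition function $F(s,A;t,B)$ of its eigenvalues.
The trace of the bridge translates all the eigenvalues together, which bounds the correlation functions in $L^\infty$.
The effect in $L^1$ of moving an end point is bounded by the distance between two Gaussian laws.
The product of these two bounds controls the whole chaos series, and coinciding eigenvalues need no special treatment.

Strict positivity is proved in \cite{LW} by a second quantitative argument, in the tradition of Mueller \cite{Mu} and Shiga \cite{Sh}.
It combines a lower bound on the probability that Dyson Brownian motion lies in a box, a tail estimate for the stochastic integral, a comparison principle and a zero--one law.
Here no further estimate is required.
The field $F$ is continuous up to $s=t$, where it equals one, so it is positive over all short time intervals, locally uniformly.
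The Chapman--Kolmogorov identity carries this to long intervals.

The work closest to ours in method is that of Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS}.
For $n=1$ they prove from the chaos series that the normalised partition function is continuous up to $s=t$, and we owe that formulation to them.
For positivity they rely on the estimates of Moreno Flores \cite{MF}.
They also give another proof of positivity for $n$ paths with distinct end points, a case which does not include $Z_n$.
Propagating positivity through short time steps goes back to \cite{Mu}, and a pathwise form of this idea, for a different equation, is due to Cannizzaro, Friz and Gassiat \cite[Section 5.1]{CFG}.
Bounding an eigenvalue density by shifting the matrix along the identity is the idea behind Wegner's estimate \cite{We}.
The Harish-Chandra formula, time reversal, and the bound of a squared $L^2$ norm by a supremum times a mass all appear in \cite{LW}.
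None of the results of these papers is assumed below.

Section \ref{sec:prelim} collects the classical facts that we use, and Section \ref{sec:estimates} contains the two Gaussian bounds.
Continuity is proved in Section \ref{sec:cty} and strict positivity in Section \ref{sec:pos}, which completes Theorems \ref{thm:Z} and \ref{thm:M}.
Section \ref{sec:equation} derives Theorem \ref{thm:g}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is fixed, and constants $C,c>0$ may depend on it and change from line to line.
The expectation $\E$ and the norm $\|\cdot\|_p$ refer to the probability space of the noise, while $\bE$ denotes an average over paths.

\subsection{White Noise and Wiener Chaos}\label{sec:chaos}

Write $I_k(f)$ for the iterated It\^o integral of $f\in L^2(\Delta_k(0,\infty)\times\R^k)$ against $W$.
Kernels given on a smaller simplex are extended by zero.
We use the following facts from \cite[Chapters 2, 3, 5 and 7]{Ja}.
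The maps $I_k$ are isometries, and their ranges together with the constants form an orthogonal decomposition of $L^2(\sigma(W))$.
By hypercontractivity,
\begin{equation}\label{eq:hyper}
  \|I_k(f)\|_p\leq(p-1)^{k/2}\|f\|_{L^2},\qquad p\geq2.
\end{equation}
For $\varphi\in L^2([0,\infty)\times\R)$ we have
\begin{equation}\label{eq:wick}
  \sE(\varphi):=\exp\big(W(\varphi)-\tfrac12\|\varphi\|_{L^2}^2\big)=1+\sum_{k\geq1}I_k(\varphi^{\otimes k}).
\end{equation}
As $\varphi$ ranges over a linear subspace $V$, these exponentials have dense span in $L^2(\sigma(W(\varphi):\varphi\in V))$.

\subsection{Non-intersecting and Hermitian Brownian Bridges}\label{sec:bridges}

We first recall the definitions of \cite[Section 2]{OW}.
Dyson Brownian motion is the Markov process on $W_n$ with transition density $Q_t$.
The non-intersecting bridge $X=(X^1,\dots,X^n)$ from $\x$ to $\y$ in time $t$ has, on each interval $[0,r]$ with $r<t$, density $q_{t-r}(X_r,\y)/q_t(\x,\y)$ with respect to Dyson Brownian motion started at $\x$.
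The function $R_k(\br,\cdot\,;t,\x,\y)$ is the sum, over $i_1,\dots,i_k\in\{1,\dots,n\}$, of the densities of $(X^{i_1}_{r_1},\dots,X^{i_k}_{r_k})$.

Let $\cH$ be the $n^2$-dimensional Euclidean space of $n\times n$ Hermitian matrices, with $|A|^2=\Tr A^2$ and heat kernel $P_t(A)=(2\pi t)^{-n^2/2}e^{-|A|^2/2t}$.
Let $\lambda(A)\in W_n$ be the vector of eigenvalues of $A$, and $D_\x$ the diagonal matrix with entries $\x$.
Dyson's theorem \cite{Dy} says that if $H$ is a standard Brownian motion in $\cH$ started at $A$, then $\lambda(H)$ is a Dyson Brownian motion started at $\lambda(A)$.
The Harish-Chandra/Itzykson--Zuber formula \cite{IZ} says that
\begin{equation}\label{eq:HCIZ}
  q_t(\lambda(A),\y)=\kappa_n\int_{\cU(n)}P_t(A-UD_\y U^*)\,\rd U,\qquad \kappa_n=\frac{(2\pi)^{n(n-1)/2}}{\prod_{j<n}j!},
\end{equation}
where $\rd U$ is the Haar probability measure on the unitary group.

Let $\bE_{s,A}^{t,B}$ denote expectation for the Brownian bridge $H$ in $\cH$ with $H_s=A$ and $H_t=B$.
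For $s=0$, its law on $[0,r]$ has density $P_{t-r}(H_r-B)/P_t(A-B)$ with respect to Brownian motion started at $A$.
Use Dyson's theorem in the definition of $X$ and apply \eqref{eq:HCIZ} to $q_{t-r}(\lambda(H_r),\y)$.
For a bounded functional $\Phi$ of the path on $[0,r]$ this gives
\begin{equation}\label{eq:mixture}
  q_t(\x,\y)\,\bE[\Phi(X)]=\kappa_n\int_{\cU(n)}P_t(D_\x-UD_\y U^*)\,\bE_{0,D_\x}^{t,UD_\y U^*}[\Phi(\lambda(H))]\,\rd U.
\end{equation}
In particular, as is well known, the non-intersecting bridge from $x\1$ to $y\1$ is the eigenvalue process of the Hermitian bridge from $x\,\Id$ to $y\,\Id$.

\section{Estimates on the Correlation Functions}\label{sec:estimates}

For $\br\in\Delta_k(s,t)$, let $\rho_k(\br,\cdot\,;s,A;t,B)$ be the sum, over $i_1,\dots,i_k\in\{1,\dots,n\}$, of the densities of
\begin{equation}\label{eq:vector}
  \big(\lambda_{i_1}(H_{r_1}),\dots,\lambda_{i_k}(H_{r_k})\big)
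\end{equation}
under $\bE_{s,A}^{t,B}$.
By translation in time it is enough to study $s=0$.
Put
\[
  w_k(\br;t)=\bigg(\frac{t}{r_1(r_2-r_1)\cdots(r_k-r_{k-1})(t-r_k)}\bigg)^{1/2},\qquad\br\in\Delta_k(0,t),
\]
and let $w_k(\br;t)=0$ for other $\br$.

\begin{lemma}\label{lem:sup}
  The densities exist, and $\rho_k(\br,\cdot\,;0,A;t,B)$ has integral $n^k$ and is bounded by $n^{3k/2}w_k(\br;t)$.
\end{lemma}

\begin{proof}
  Let $b_r=\frac1n\Tr H_r$.
  Then $\sqrt n\,b$ is the component of $H$ along the unit vector $\Id/\sqrt n$, so it is a standard real Brownian bridge, independent of $H-b\,\Id$.
  Hence $(b_{r_1},\dots,b_{r_k})$ has a Gaussian density with maximum $(n/2\pi)^{k/2}w_k(\br;t)$.
  Since
  \[
    \lambda_i(H_r)=b_r+\lambda_i(H_r-b_r\Id),
  \]
  each of the $n^k$ vectors \eqref{eq:vector} is the sum of this Gaussian vector and an independent one.
  It therefore has a density bounded by the same maximum.
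\end{proof}

\begin{lemma}\label{lem:L1}
  Let $t>0$ and $0\leq u\leq t$.
  Write $\rho_k=\rho_k(\cdot\,;0,A;t,B)$ and $\rho_k'=\rho_k(\cdot\,;0,A;u,B')$, the latter being zero unless $r_k<u$, and let
  \[
    \delta=|B-B'|+\sqrt{t-u}+\frac{t-u}{t}|B-A|.
  \]
  Then for $\br\in\Delta_k(0,t)$,
  \[
    \int_{\R^k}|\rho_k(\br,\z)-\rho_k'(\br,\z)|\,\rd\z\leq3n^{k+1}\min\Big(1,\frac{\delta}{\sqrt{t-r_k}}\Big).
  \]
\end{lemma}

\begin{proof}
  Put $r=r_k$ and $h=t-u$.
  The left side is at most $2n^k$, which suffices if $t-r\leq2h$, because $\delta^2\geq h$.
  So assume that $t-r>2h$, and note that then $r<u$ and $t<2u$.

  Given its value at time $r$, either Hermitian bridge is on $[0,r]$ a Brownian bridge from $A$ to that value.
  So the two laws of \eqref{eq:vector} are the images, under one Markov kernel, of the two laws of $H_r$.
  The left side is therefore at most $n^k\|\gamma-\gamma'\|_{L^1}$, where $\gamma$ and $\gamma'$ are the two densities of $H_r$.
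  These are isotropic Gaussians, with variances $\sigma^2=r(t-r)/t$ and $\eta\sigma^2=r(u-r)/u$ in each coordinate and with means $m$ and $m'$, where
  \[
    m'-m=\frac ru\Big(B'-B+\frac ht(B-A)\Big),\qquad 0\leq1-\eta=\frac{rh}{u(t-r)}\leq\frac h{t-r}\leq\frac12 .
  \]
  Pinsker's inequality $\|\gamma-\gamma'\|_{L^1}^2\leq2\int\gamma'\log(\gamma'/\gamma)$ and the bound $\eta-1-\log\eta\leq1-\eta$ on $[\frac12,1]$ give
  \[
    \|\gamma-\gamma'\|_{L^1}^2\leq\frac{|m-m'|^2}{\sigma^2}+n^2(\eta-1-\log\eta)
    \leq\frac{rt}{u^2}\,\frac{\delta^2}{t-r}+\frac{n^2h}{t-r}\leq\frac{(2+n^2)\delta^2}{t-r}.\qedhere
  \]
\end{proof}

For $s,t\geq0$ and $A,B\in\cH$ define
\begin{equation}\label{eq:F}
  F(s,A;t,B)=1+\sum_{k\geq1}I_k\big(\rho_k(\cdot\,;s,A;t,B)\big)\quad\text{if }s<t,
\end{equation}
and $F(s,A;t,B)=1$ if $s\geq t$.

\begin{proposition}\label{prop:moments}
  Let $p\geq2$, $0\leq s<t\leq T$ and $\theta\in(0,1)$.

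  \textup{(a)} The series \eqref{eq:F} converges in $L^p$, and $\|F(s,A;t,B)\|_p\leq2e^{Cp^2(t-s)}$ with $C=C(n)$.

  \textup{(b)} For $u\in[s,t]$, and with $C=C(n,p,T,\theta)$,
  \begin{align*}
    \|F(s,A;t,B)-F(s,A;u,B')\|_p^2&\leq C(t-s)^{\frac{1-\theta}2}\Big(|B-B'|+\sqrt{t-u}+\frac{t-u}{t-s}|B-A|\Big)^\theta,\\
    \|F(s,A;t,B)-F(u,A';t,B)\|_p^2&\leq C(t-s)^{\frac{1-\theta}2}\Big(|A-A'|+\sqrt{u-s}+\frac{u-s}{t-s}|B-A|\Big)^\theta.
  \end{align*}
\end{proposition}

\begin{proof}
  Take $s=0$.
  For $\theta\in[0,1)$ and $k\geq1$, Dirichlet's integral and Stirling's formula give
  \begin{equation}\label{eq:dirichlet}
    \int_{\Delta_k(0,t)}\frac{w_k(\br;t)}{(t-r_k)^{\theta/2}}\,\rd\br
    =\frac{\pi^{k/2}\,\Gamma(\frac{1-\theta}2)}{\Gamma(\frac{k+1-\theta}2)}\,t^{(k-\theta)/2}
    \leq\frac{C_\theta^k\,t^{(k-\theta)/2}}{\sqrt{k!}}.
  \end{equation}

  (a) Lemma \ref{lem:sup} gives $\int\rho_k^2\,\rd\z\leq n^{5k/2}w_k(\br;t)$.
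  By \eqref{eq:hyper} and \eqref{eq:dirichlet} with $\theta=0$,
  \[
    \|I_k(\rho_k)\|_p\leq(a^k/k!)^{1/4}\leq2^{-k}e^{4a},\qquad a=Cp^2t,
  \]
  where we used $(16a)^k/k!\leq e^{16a}$. Now sum over $k$.

  (b) Multiply the bounds of Lemmas \ref{lem:sup} and \ref{lem:L1} and use $\min(1,x)\leq x^\theta$ to get
  \[
    \int_{\R^k}(\rho_k-\rho_k')^2\,\rd\z\leq C^k\delta^\theta\,\frac{w_k(\br;t)+w_k(\br;u)}{(t-r_k)^{\theta/2}}.
  \]
  In the term containing $w_k(\br;u)$, bound $t-r_k$ below by $u-r_k$.
  Then \eqref{eq:dirichlet}, applied at $t$ and at $u$, yields
  \[
    \|\rho_k-\rho_k'\|_{L^2}^2\leq\frac{C^k\,t^{(k-\theta)/2}\,\delta^\theta}{\sqrt{k!}}
    \leq\frac{C^k\,T^{(k-1)/2}}{\sqrt{k!}}\;t^{(1-\theta)/2}\delta^\theta .
  \]
  The first inequality follows by \eqref{eq:hyper} and summation over $k$.
  A Brownian bridge run backwards is a Brownian bridge, and reversing time preserves the $L^2$ norms of the kernels.
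  So the same computation gives the second inequality.
\end{proof}

\section{Continuity}\label{sec:cty}

We use Kolmogorov's criterion in the following form \cite[Theorem 1.4.1]{Ku}.
Let $f$ be a random field on a closed box in $\R^d$ and let $\alpha_i\in(0,1]$.
If $\|f(a)-f(b)\|_p\leq C_p\sum_i|a_i-b_i|^{\alpha_i}$ for every $p\geq2$, then $f$ has a continuous version which is H\"older continuous with any indices $\beta_i<\alpha_i$.

\begin{proposition}\label{prop:cty}
  The field $F$ has a version which is continuous on $([0,\infty)\times\cH)^2$ and equal to one on $\{s\geq t\}$.
  On $\{s<t\}$ it is locally H\"older continuous, with any index below $1/4$ in $s,t$ and below $1/2$ in $A,B$.
\end{proposition}

\begin{proof}
  Restrict all the parameters to a bounded box and take $\theta=1/3$ in Proposition \ref{prop:moments}(b).
  Then $(1-\theta)/2=\theta$, so the prefactor cancels the denominator $t-s$, and for $s\leq u\leq t$,
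  \[
    \|F(s,A;t,B)-F(s,A;u,B')\|_p\leq C\big(|B-B'|+|t-u|^{1/2}\big)^{1/6}.
  \]
  This remains true if $u<s<t$, since replacing $u$ by $s$ does not change the left side.
  If $u\leq t\leq s$ the left side is zero.
  The same reasoning applies to increments in $(s,A)$, and Kolmogorov's criterion gives the first assertion.

  On a closed box contained in $\{s<t\}$, the difference $t-s$ is bounded below.
  There the same bounds hold with $\theta/2$ in place of $1/6$, for every $\theta<1$, which gives the second assertion.
\end{proof}

From now on $F$ denotes this version.
By the remark following \eqref{eq:mixture},
\begin{equation}\label{eq:ZfromF}
  Z_n(t,x,y)=p_t(x-y)^nF(0,x\,\Id;t,y\,\Id).
\end{equation}
More generally, \eqref{eq:mixture} expresses $q_tR_k$ as an integral over $U$ of the kernels $\rho_k$, and so
\begin{equation}\label{eq:MfromF}
  M_n(t,\x,\y)=\kappa_n\int_{\cU(n)}P_t(D_\x-UD_\y U^*)\,F(0,D_\x;t,UD_\y U^*)\,\rd U.
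\end{equation}
Indeed, the integrand is bounded in $L^2$, so the integral commutes with the projection onto each chaos, and its chaos expansion is \eqref{eq:Mn}.
In particular the series \eqref{eq:Zn} and \eqref{eq:Mn} converge in $L^2$.

We take the right sides of \eqref{eq:ZfromF} and \eqref{eq:MfromF} as our versions of $Z_n$ and $M_n$.
As $P_t$ is smooth and $\cU(n)$ is compact, they inherit the local H\"older continuity of $F$.
The bound \eqref{eq:Mmoment} follows from Proposition \ref{prop:moments}(a), Minkowski's inequality and \eqref{eq:HCIZ}.
It remains to prove that $F>0$ everywhere.

\section{Strict Positivity}\label{sec:pos}

\subsection{Non-negativity and the Chapman--Kolmogorov Identity}

The next lemma is the matrix counterpart of two facts proved for $M_n$ in \cite{OW}.
For $n=1$, the martingale in its proof is that of Quastel, Ram\'irez and Vir\'ag \cite{QRV}; see also Shamov \cite{Sa}.

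\begin{lemma}\label{lem:CK}
  Fix $0\leq s<u<t$ and $A,B\in\cH$, and let $\gamma$ be the Gaussian density of $H_u$ under $\bE_{s,A}^{t,B}$.
  Almost surely, $F(s,A;t,B)\geq0$ and
  \begin{equation}\label{eq:CK}
    F(s,A;t,B)=\int_\cH F(s,A;u,Y)\,F(u,Y;t,B)\,\gamma(Y)\,\rd Y.
  \end{equation}
\end{lemma}

\begin{proof}
  Write $F=F(s,A;t,B)$.
  For a bounded, square integrable Borel function $\varphi$, let $L_{s,t}(\varphi)=\int_s^t\sum_i\varphi(r,\lambda_i(H_r))\,\rd r$.
  This is a bounded functional of $H$.
  By \eqref{eq:wick} and the definition of $\rho_k$,
  \begin{equation}\label{eq:S}
    \E[F\,\sE(\varphi)]=1+\sum_{k\geq1}\langle\rho_k,\varphi^{\otimes k}\rangle
    =\sum_{k\geq0}\frac{\bE_{s,A}^{t,B}[L_{s,t}(\varphi)^k]}{k!}=\bE_{s,A}^{t,B}\big[e^{L_{s,t}(\varphi)}\big].
  \end{equation}

  Choose an orthonormal basis $(e_j)$ of $L^2([0,\infty)\times\R)$ consisting of bounded functions.
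  Put $\xi_j=W(e_j)$, $\ell_j=L_{s,t}(e_j)$ and
  \[
    F_N=\bE_{s,A}^{t,B}\Big[\exp\sum_{j\leq N}\big(\ell_j\xi_j-\tfrac12\ell_j^2\big)\Big]\geq0.
  \]
  The $\ell_j$ are bounded, so $F_N\in L^2$.
  If $\varphi=\sum_{j\leq N}a_je_j$, a Gaussian integration gives $\E[F_N\sE(\varphi)]=\bE_{s,A}^{t,B}[\exp\sum_{j\leq N}a_j\ell_j]$, which agrees with \eqref{eq:S}.
  Hence $F_N=\E[F\,|\,\xi_1,\dots,\xi_N]$, and $F=\lim_NF_N\geq0$ by martingale convergence.

  Let $G$ be the right side of \eqref{eq:CK}, which is in $L^2$ by Proposition \ref{prop:moments}(a).
  The two random factors of its integrand depend on the noise before and after time $u$ respectively, and $\sE(\varphi)=\sE(\varphi1_{\{r\leq u\}})\,\sE(\varphi1_{\{r>u\}})$.
  Independence, \eqref{eq:S} and the Markov property of the bridge give
  \[
    \E[G\,\sE(\varphi)]=\int_\cH\bE_{s,A}^{u,Y}\big[e^{L_{s,u}(\varphi)}\big]\,\bE_{u,Y}^{t,B}\big[e^{L_{u,t}(\varphi)}\big]\gamma(Y)\,\rd Y
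    =\bE_{s,A}^{t,B}\big[e^{L_{s,t}(\varphi)}\big].
  \]
  The exponentials have dense span, so $G=F$.
\end{proof}

\subsection{From Short Times to All Times}

\begin{proof}[End of the proof of Theorems \ref{thm:Z} and \ref{thm:M}]
  With probability one, the conclusions of Proposition \ref{prop:cty} hold, and those of Lemma \ref{lem:CK} hold for a countable dense set of parameters $(s,u,t,A,B)$.
  Fix such a realisation of the noise.

  By continuity, $F\geq0$ everywhere.
  The integrand in \eqref{eq:CK} is thus non-negative, and it is continuous in the parameters.
  By Fatou's lemma, \eqref{eq:CK} holds with $\geq$ in place of $=$ for \emph{all} $s<u<t$ and $A,B$.
  The integrand is also continuous in $Y$, and $\gamma>0$, so looking near $Y=B$ we obtain
  \begin{equation}\label{eq:step}
    F(s,A;u,B)>0\ \text{ and }\ F(u,B;t,B)>0\quad\Longrightarrow\quad F(s,A;t,B)>0.
  \end{equation}

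  Now let $s<t$ and $A,B$ be arbitrary.
  The functions $(u,v)\mapsto F(u,A;v,B)$ and $(u,v)\mapsto F(u,B;v,B)$ are uniformly continuous on $[s,t]^2$ and equal to one on the diagonal.
  So for a fine enough partition $s=u_0<\dots<u_m=t$,
  \[
    F(u_0,A;u_1,B)>0\quad\text{and}\quad F(u_j,B;u_{j+1},B)>0\quad\text{for }1\leq j<m.
  \]
  Applying \eqref{eq:step} $m-1$ times gives $F(s,A;t,B)>0$.
  By \eqref{eq:ZfromF} and \eqref{eq:MfromF}, the fields $Z_n$ and $M_n$ are strictly positive everywhere.
\end{proof}

\section{Existence, Uniqueness and Bounded Initial Data}\label{sec:equation}

Stochastic integrals in this section refer to a complete filtration $(\mathscr F_t)$ with respect to which $W$ is a white noise and $g$ is $\mathscr F_0$-measurable.
For fixed $\y$ write
\[
  \sQ_r[f](z)=\frac1{(n-1)!}\int_{\R^{n-1}}Q_r\big(\y,(z,\mathbf w)\big)f(z,\mathbf w)\,\rd\mathbf w,
\]
so that the last term of \eqref{eq:mild} is $\int_0^t\int_\R\sQ_{t-s}[v(s,\cdot)](z)\,W(\rd s,\rd z)$.
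The function $\sQ_r[1]$ is the sum of the densities of the $n$ eigenvalues, at time $r$, of Hermitian Brownian motion started at $D_\y$.
Its integral is $n$.
Splitting off the trace as in Lemma \ref{lem:sup} shows that it is bounded by $n^{3/2}r^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:g}(a)]
  For the non-intersecting bridge from $\x$ to $\y$ in time $t$, the density of $X_s$ on $W_n$ is $q_s(\x,\cdot)Q_{t-s}(\y,\cdot)/q_t(\x,\y)$.
  Given $X_s$, the earlier path is a bridge from $\x$ to $X_s$.
  Hence, for $k\geq0$ and with $R_0=1$,
  \[
    q_t(\x,\y)R_{k+1}\big((\br,s),(\z,z);t,\x,\y\big)=\sQ_{t-s}\big[q_s(\x,\cdot)R_k(\br,\z;s,\x,\cdot)\big](z).
  \]
  The right side is the $k$th chaos kernel of the predictable field $G_\x(s,z)=\sQ_{t-s}[M_n(s,\x,\cdot)](z)$, whose defining integral converges in $L^2$ by \eqref{eq:Mmoment}.
  Summing the squared norms of the kernels gives
  \begin{equation}\label{eq:G}
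    \int_0^t\int_\R\|G_\x(s,z)\|_2^2\,\rd z\,\rd s=\|M_n(t,\x,\y)\|_2^2-q_t(\x,\y)^2\leq C_t\,q_t(\x,\y)^2.
  \end{equation}
  We may therefore integrate the expansion of $G_\x$ against $W$ term by term, and the result is $M_n(t,\x,\y)-q_t(\x,\y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}(b)]
  \emph{Existence and moments.}
  We have $\int_{W_n}q_t(\x,\y)\Delta(\x)^2\,\rd\x=1$.
  The moment bound, for $g$ and equally for $|g|$, then follows from \eqref{eq:Mmoment}, independence and Minkowski's inequality.
  Multiply the equation of part (a) by $g(\x)\Delta(\x)^2$ and integrate over $W_n$.
  By \eqref{eq:G}, the integral $\int g(\x)G_\x\Delta(\x)^2\,\rd\x$ converges absolutely in the Hilbert space of It\^o integrands, so it commutes with the stochastic integral.
  By Fubini's theorem and the bound for $|g|$, it equals $\sQ_{t-s}[M_n^g(s,\cdot)]$.
  This proves \eqref{eq:mild}.

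  \emph{Uniqueness.}
  Let $v$ be the difference of two solutions and put $f(t)=\sup_{s\leq t,\,\y}\|v(s,\y)\|_2^2$, a finite non-decreasing function.
  The It\^o isometry, Minkowski's inequality and the bounds on $\sQ_r[1]$ give $f(t)\leq n^{5/2}\int_0^tr^{-1/2}f(t-r)\,\rd r$.
  Iterating once gives $f(t)\leq\pi n^5\int_0^tf(s)\,\rd s$, so $f=0$ by Gronwall's lemma.

  \emph{Continuity.}
  Let $(t,\y)$ and $(t',\y')$ lie in a closed box in $(0,\infty)\times\R^n$.
  There $P_t(D_\x-UD_\y U^*)$ and its first derivatives in $(t,\y)$ are bounded by $Ce^{-c|\x|^2}$.
  So \eqref{eq:MfromF} and Proposition \ref{prop:moments} give, for all $\x$, $p\geq2$ and $\theta\in(0,1)$,
  \[
    \|M_n(t,\x,\y)-M_n(t',\x,\y')\|_p\leq C(1+|\x|)e^{-c|\x|^2}\big(|\y-\y'|+|t-t'|^{1/2}\big)^{\theta/2}.
  \]
  Integrate this against $K_p\Delta(\x)^2\,\rd\x$ and apply Kolmogorov's criterion.

  \emph{Positivity.}
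  Almost surely, the continuous version equals the integral in \eqref{eq:Mg} on a countable dense set.
  If $g\geq0$, then by Fatou's lemma it is at least that integral at every $(t,\y)$.
  The integral is strictly positive, because $M_n>0$ everywhere and $\{g>0\}$ has positive measure.
\end{proof}

\end{document}
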